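\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ds}{\overline{d}_s}
\newcommand{\cu}{\overline{c}}
\newcommand{\cl}{\underline{c}}

\title[Spectral distances and repulsiveness]{Spectral distances and repulsive subshifts:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kellendonk and Savinien attach a family of spectral triples to a subshift with an ultra metric $d$.
For repetitive subshifts with one right special word per length, and under two growth conditions on $d$, they proved that the supremum of the spectral distances is Lipschitz equivalent to $d$ exactly when the subshift is repulsive.
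We give a short proof that works directly with Connes' formula.
One implication is a telescoping sum.
For the other we test the formula on a single function, the length of agreement with a periodic sequence.
The same argument applies whenever there is no periodic point and the number of right special words per length is bounded.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

In non commutative geometry, distances are measured by duality \cite{Co94}.
A spectral triple $(C(X),D,\Hh)$ singles out the functions whose commutator with $D$ has norm at most one, and the spectral distance between two points of $X$ is the supremum of the amounts by which these functions separate them.
Pearson and Bellissard \cite{PB09} built such triples on ultra metric Cantor sets, with a choice function as parameter.

Kellendonk and Savinien \cite{KS} modified this construction and found that the dependence on the parameter detects aperiodic order.
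For a subshift $\Xi$ with ultra metric $d$, each choice function $\tau$ gives a distance $d_s^\tau\geq d$.
Their main theorem says, for a class of subshifts containing the Sturmian and episturmian ones, that $\ds=\sup_\tau d_s^\tau$ is bounded by a multiple of $d$ precisely when $\Xi$ is repulsive, that is, when no word almost completely overlaps a shifted copy of itself.
With triples based on privileged words and patches, the characterization was later carried over to minimal aperiodic subshifts by Kellendonk, Lenz and Savinien \cite{KLS}, and to tilings by Savinien \cite{Sa15}; see also the survey \cite{JKS}.
H\"older versions for Sturmian subshifts appear in \cite{GKMSS}.

The proofs in \cite{KS,KLS,Sa15} follow a common plan.
The spectral distance is computed by means of shortest paths in a graph, Lipschitz equivalence is translated into a bound on a series, and a failure of repulsiveness is converted into a long chain of branching vertices which violates that bound.
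Here we neither compute the distance nor construct the chain.
As the distance is a supremum, one well chosen function is enough to bound it from below.

The simplest case shows how to find that function.
Suppose that the word $a^{2n}$ occurs in $\Xi$ but $aaa\cdots$ does not belong to $\Xi$, and let $h(\xi)$ be the number of letters $a$ with which $\xi$ begins.
Every run of $a$'s ends, so, by shifting, a run may end after any allowed number of letters.
Let $\tau$ always end it at once.
Then $h$ changes by at most $1$ along each edge of the graph defined by $\tau$, while it changes by at least $n$ within the cylinder of $a^n$.
After truncation and rescaling, $h$ forces the Lipschitz constant to be at least of order $n$.
In general we replace $aaa\cdots$ by the periodic sequence generated by an overlap, and let $\tau$ minimize $h$.

\subsection*{Summary of results}
Let $(\delta_n)_{n\geq0}$ decrease strictly to $0$, and let $d(\xi,\eta)=\delta_n$ when the longest common prefix of $\xi$ and $\eta$ has length $n$.
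The growth conditions of \cite{KS} ask for constants $\cu,\cl>0$ such that
\begin{align}
\delta_{nm}&\leq \cu\,\delta_n\delta_m && (n,m\geq1), \tag{S}\label{eq-S}\\
\delta_{2n}&\geq \cl\,\delta_n && (n\geq1). \tag{D}\label{eq-D}
\end{align}
We reprove \cite[Theorem 4.12]{KS} under its original hypotheses.

\medskip
\noindent{\bf Theorem \ref{thm-main}.}
{\it Let $\Xi$ be a repetitive one-sided subshift with a unique right special word of each length, and assume \eqref{eq-S} and \eqref{eq-D}.
Then $\Xi$ is repulsive if and only if $\ds$ and $d$ are Lipschitz equivalent.}
\medskip

The two implications are Propositions~\ref{prop-upper} and~\ref{prop-lower}, which we prove from the definitions.
Each needs only part of the hypotheses, so the equivalence extends to all repetitive aperiodic subshifts of linear complexity (Corollary~\ref{cor-linear}).
Section~\ref{sec-comparison} says which ideas are taken from earlier work.

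%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notions from aperiodic order}

\subsection{Subshifts}
Let $\A$ be a finite alphabet and $\sigma$ the left shift on the space $\A^\N$ of sequences $\xi=\xi_1\xi_2\cdots$.
A {\em subshift} is a non-empty closed set $\Xi\subset\A^\N$ with $\sigma(\Xi)\subset\Xi$.
Its {\em language} $\Ll$ consists of the finite words occurring in its elements, the empty word included.
For $v\in\Ll$, the cylinder $[v]$ of all $\xi\in\Xi$ beginning with $v$ is non-empty, by shift invariance.
We write $|v|$ for the length of $v$, $\xi|_n$ for the prefix of $\xi$ of length $n$, and $\xi\vee\eta$ for the longest common prefix of two distinct sequences.

A word $v$ is {\em right special} if $va,vb\in\Ll$ for two different letters $a,b$.
Suffixes of right special words are again right special.
If $P(n)$ counts the words of length $n$ in $\Ll$, then at most $P(n+1)-P(n)$ of them are right special.

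\subsection{Repetitivity}
The subshift is {\em repetitive} if each word of $\Ll$ occurs in all sufficiently long words of $\Ll$.
We use this only through the following standard fact.

\begin{lemma}\label{lem-aperiodic}
A repetitive subshift with a right special word of each length has no periodic point.
\end{lemma}
\begin{proof}
A point of period $p$ would contain every word of $\Ll$, giving $P(n)\leq p$ for all $n$.
But $P$ is strictly increasing.
\end{proof}

\subsection{Repulsiveness}
A {\em border} of a word $W$ is a non-empty word $w\neq W$ which is both a prefix and a suffix of $W$.

\begin{defn}
The subshift is {\em repulsive} if
\[
\ell:=\inf\Big\{\frac{|W|-|w|}{|w|}\ :\ W\in\Ll,\ w\text{ a border of }W\Big\}>0 .
\]
\end{defn}

Thus two occurrences of a word of length $n$ in an element of $\Xi$ are at least $\ell n$ positions apart.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
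\section{Spectral triples for subshifts}

This section recalls the construction of \cite{KS}.
We fix a sequence $(\delta_n)_{n\geq0}$ decreasing strictly to $0$, and put $d(\xi,\eta)=\delta_{|\xi\vee\eta|}$ for $\xi\neq\eta$.

\subsection{Horizontal edges and choice functions}
A {\em horizontal edge} is a pair $(va,vb)$ of words of $\Ll$, where $a\neq b$ are letters.
Its length is $\delta_{|v|}$, the distance between the cylinders $[va]$ and $[vb]$.\footnote{This is the convention of the introduction and of Lemma~4.1 of \cite{KS}. Taking $\delta_{|v|+1}$ instead changes all lengths by bounded factors under \eqref{eq-D}, and so does not affect the theorem.}
Let $E$ be the set of these edges.

\begin{defn}
Select for every $v\in\Ll$ one of its one-letter extensions $va\in\Ll$.
Starting from $v$ and following the selections forever, one obtains a point $\tau(v)\in[v]$.
A map $\tau:\Ll\to\Xi$ arising in this way is called a {\em choice function}.
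\end{defn}

In particular $\tau(v)=\tau(va)$ for the selected extension $va$.

\subsection{The triple and its distance}
Given $\tau$, the algebra $C(\Xi)$ and the Dirac operator act on $\Hh=\ell^2(E)$ by
\begin{align*}
\pi_\tau(f)\psi(va,vb)&=f(\tau(va))\,\psi(va,vb),\\
D\psi(va,vb)&=\delta_{|v|}^{-1}\,\psi(vb,va).
\end{align*}
The commutator $[D,\pi_\tau(f)]$ is the flip of the edges followed by multiplication by $\delta_{|v|}^{-1}\big(f(\tau(vb))-f(\tau(va))\big)$.
Its norm is therefore at most $1$ exactly when
\begin{equation}\label{eq-adm}
|f(\tau(va))-f(\tau(vb))|\leq\delta_{|v|}\qquad\text{for all }(va,vb)\in E.
\end{equation}
Call $f\in C(\Xi)$ {\em $\tau$-admissible} if it satisfies \eqref{eq-adm}.
Connes' formula then reads
\[
d_s^\tau(\xi,\eta)=\sup\big\{|f(\xi)-f(\eta)|\ :\ f\text{ is $\tau$-admissible}\big\},
\]
and we set $\ds=\sup_\tau d_s^\tau$.
The function $d(\cdot,\eta)$ is $\tau$-admissible by the triangle inequality, so $d\leq d_s^\tau\leq\ds$.
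Hence $\ds$ and $d$ are Lipschitz equivalent if and only if $\ds\leq Cd$ for some constant $C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The spectral distance and repulsiveness}

\subsection{Repulsive subshifts}

\begin{prop}\label{prop-upper}
Let $\Xi$ be a repulsive subshift with at most $K$ right special words of each length, and assume \eqref{eq-S}.
Then $\ds\leq Cd$ for some $C$.
\end{prop}
\begin{proof}
Fix an integer $k\geq2$ with $\cu\,\delta_k\leq\frac12$, so that $\delta_{kn}\leq\frac12\delta_n$ for all $n\geq1$.

Let $\xi\in\Xi$ and $n\geq1$.
If $i\geq n$ and $\xi|_i$ is right special, then $\xi|_i$ ends with one of the at most $K$ right special words of length $n$.
Occurrences of any one of these words are at least $\ell n$ apart.
So $\xi|_i$ is right special for at most $M:=K(1+k/\ell)$ indices $i\in[n,kn)$.

Let $\tau$ be a choice function and $f$ a $\tau$-admissible function.
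The value $f(\tau(\xi|_i))$ does not change from $i$ to $i+1$ unless $\xi|_i$ is right special, and then it changes by at most $\delta_i$, by \eqref{eq-adm}.
Thus it changes by at most $M\delta_n$ between $i=n$ and $i=kn$.
Since it converges to $f(\xi)$, summing over the scales $n,kn,k^2n,\dots$ gives
\[
|f(\xi)-f(\tau(\xi|_n))|\leq M\sum_{j\geq0}\delta_{k^jn}\leq 2M\delta_n .
\]

Now let $\xi\neq\eta$ and $m=|\xi\vee\eta|$.
Apply this bound to both points with $n=m+1$, and apply \eqref{eq-adm} to the edge $(\xi|_{m+1},\eta|_{m+1})$.
We get
\[
|f(\xi)-f(\eta)|\leq\delta_m+4M\delta_{m+1}\leq(1+4M)\,d(\xi,\eta).\qedhere
\]
\end{proof}

\subsection{Agreement with a periodic sequence}

\begin{prop}\label{prop-lower}
Let $\Xi$ be a subshift without periodic points, and assume \eqref{eq-D}.
If $\ds\leq Cd$, then $\Xi$ is repulsive, with $\ell\geq \cl/(2C+2\cl)$.
\end{prop}
\begin{proof}
Let $w$ be a border of $W\in\Ll$, and put $N=|W|$ and $p=|W|-|w|$.
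Then $W$ has period $p$, so it is a prefix of some $\omega\in\A^\N$ with $\sigma^p\omega=\omega$.
As $\omega\notin\Xi$, the function
\[
h(\xi)=|\xi\vee\omega|
\]
is finite and locally constant on $\Xi$.

For each $v\in\Ll$ select an extension $va$ with $\min_{[va]}h=\min_{[v]}h$, and let $\tau$ be the resulting choice function.
The minimum stays the same along the cylinders that shrink from $[v]$ to $\tau(v)$, so $\tau(v)$ minimizes $h$ on $[v]$.
It follows that
\begin{equation}\label{eq-key}
h(\tau(v))<|v|+p\qquad\text{for all }v\in\Ll .
\end{equation}
Indeed, if $\tau(v)$ agreed with $\omega$ on its first $|v|+p$ letters, then $\sigma^p\tau(v)$ would again begin with $v$, and its value of $h$ would be smaller by $p$.

We claim that
\[
f=\frac{\delta_N}{p}\,\min(h,N)
\]
is $\tau$-admissible.
Let $(va,vb)\in E$.
Unless $v$ is a prefix of $\omega$ with $|v|<N$, the function $f$ is constant on $[v]$.
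If $v$ is such a prefix, then $h(\tau(va))$ and $h(\tau(vb))$ both lie between $|v|$ and $|v|+p$, by \eqref{eq-key}.
The corresponding values of $f$ then differ by at most $\delta_N\leq\delta_{|v|}$, which proves the claim.

Take $\xi\in[W]$, $m=\lceil N/2\rceil$ and $\eta=\tau(\xi|_m)$.
Then $h(\xi)\geq N$, whereas $h(\eta)\leq m+p-1\leq N/2+p$ by \eqref{eq-key}.
Moreover $d(\xi,\eta)\leq\delta_m\leq\delta_{2m}/\cl\leq\delta_N/\cl$.
Therefore
\[
\delta_N\Big(\frac{N}{2p}-1\Big)\leq f(\xi)-f(\eta)\leq\ds(\xi,\eta)\leq\frac{C}{\cl}\,\delta_N ,
\]
and so
\[
\frac{|W|-|w|}{|w|}\geq\frac pN\geq\frac{\cl}{2C+2\cl}\,.\qedhere
\]
\end{proof}

\subsection{The characterization}

\begin{thm}[Kellendonk--Savinien]\label{thm-main}
Let $\Xi$ be a repetitive one-sided subshift with a unique right special word of each length, and assume \eqref{eq-S} and \eqref{eq-D}.
Then $\Xi$ is repulsive if and only if $\ds$ and $d$ are Lipschitz equivalent.
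\end{thm}
\begin{proof}
We always have $d\leq\ds$.
One implication is Proposition~\ref{prop-upper} with $K=1$.
The other is Proposition~\ref{prop-lower}, which applies by Lemma~\ref{lem-aperiodic}.
\end{proof}

The two propositions give more than the theorem asks for.

\begin{cor}\label{cor-linear}
Assume \eqref{eq-S} and \eqref{eq-D}.
The equivalence of Theorem~\ref{thm-main} holds for every subshift which has no periodic point and a bounded number of right special words per length.
In particular it holds for every repetitive subshift without periodic points for which $P(n)=O(n)$.
\end{cor}
\begin{proof}
The first statement combines Propositions~\ref{prop-upper} and~\ref{prop-lower}.
For the second, the language of a repetitive subshift is that of any one of its sequences.
Cassaigne \cite{Ca96} proved that if the complexity of a sequence over a finite alphabet satisfies $P(n)=O(n)$, then $P(n+1)-P(n)$ is bounded.
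This bounds the number of right special words per length.
\end{proof}

\subsection{Comparison with the earlier proofs}\label{sec-comparison}

The proof in \cite{KS} rests on five preparatory steps, none of which is needed above:
\begin{enumerate}[(i)]
\item the identification of $d_s^\tau$ with a graph metric (Lemma~2.5 there);
\item the determination of the shortest paths in that graph (Lemma~4.1);
\item a series criterion for Lipschitz equivalence (Corollaries~4.4 and~4.7);
\item the equivalence of repulsiveness with its restriction to right special words (Lemma~1.5);
\item the decomposition of overlapping right special words into powers, which produces many right special prefixes (in Proposition~4.11).
\end{enumerate}
The papers \cite{KLS,Sa15} keep (i)--(iii), and replace (iv) and (v) by the construction of chains of privileged words or patches.
Their theorems concern other triples and wider classes of spaces, and we do not reprove them.

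The mechanism of Proposition~\ref{prop-upper}, that repulsiveness makes branching sparse and \eqref{eq-S} then gives a geometric series, is that of \cite[Proposition 4.10]{KS}.
Julien and Putnam \cite{JP} use a similar sparseness of branching for linearly recurrent subshifts.
We have only replaced the path formula by the usual chaining argument, and counted occurrences one scale at a time.

Proposition~\ref{prop-lower} borrows two ideas from \cite{KS}: letting a choice function turn away from a given path (Lemma~4.6 there), and applying \eqref{eq-D} between a periodic word and its first half (Proposition~4.11).
Shifting by one period is a familiar device in combinatorics on words.
What we have not seen elsewhere is the test function $h$ together with the choice function that minimizes it.
They reduce the combinatorics of this implication to the inequality \eqref{eq-key}, which applies to an arbitrary border and involves neither right special nor privileged words.

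%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
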